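\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
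\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}

\title[Fibrations over projective spaces]{Sections and complete intersection structures of fibrations over projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f: X\to \PP^n$ be a fibration of a smooth projective variety whose fibers are canonically polarized with isolated singularities. We prove an analogue for $f$ of Hartshorne's conjectures. Once $n$ exceeds an explicit bound depending only on the fibers, $f$ has a section, and $X$ is either a product or, on a dense open subset, a complete intersection in a direct sum of line bundles. For curves of genus $g$ the bound is linear in $g$, and we determine the curves which occur when all fibers are integral. Examples show that the linear order cannot be improved.
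\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\bC$, and fibers are taken in the scheme-theoretic sense.

\medskip

Hartshorne \cite{Har74} conjectured that smooth subvarieties of small codimension in $\PP^n$ are complete intersections, and that rank two vector bundles on $\PP^n$ split when $n\geq 7$. Here a vector bundle \emph{splits} if it is a direct sum of line bundles. The first evidence was topological and is due to Barth \cite{Bar70}. The conjectured conclusions are known when $n$ is large compared with the degree of the subvariety, or with the Chern classes of the bundle (cf.~\cite{BV74, Har74, ESS21}). The difficulty is to obtain a bound for $n$ which involves no such degree.

One expects similar behavior from varieties lying over $\PP^n$. Tango \cite{Tan74} showed that every morphism from $\PP^n$ to a Grassmannian of linear subspaces of $\PP^{n'}$ is constant if $n>n'$. Lazarsfeld \cite{Laz80} proved a Barth-type theorem for branched coverings of $\PP^n$, and deduced that a smooth triple covering is a hypersurface in a line bundle when $n\geq 4$.

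In this article we take up the corresponding problem for fibers of positive dimension, namely, \emph{whether a nontrivial fibration over $\PP^n$ must come from a complete intersection when $n$ is large compared with the fibers alone}. We do not know of an earlier statement of the problem in this form. We answer it for canonically polarized fibers with isolated singularities.

By a \emph{fibration} we mean a surjective morphism $f:X\to\PP^n$, with $X$ a smooth projective variety, whose fibers $X_t$ are all connected of the same dimension $d\geq 1$. It is flat, and its fibers are local complete intersections. We call $f$ \emph{trivial} if $X\cong \PP^n\times F$ over $\PP^n$ for some $F$. Suppose $K_X$ is $f$-ample. Then $\Var(f)$ denotes the number of moduli of the smooth fibers, and
$$\aut(f):=\max_{t\in\PP^n}\dim\Aut(X_t).$$

\begin{theorem}\label{thm: main}
Let $f:X\to\PP^n$ be a fibration such that $K_X$ is $f$-ample and every fiber has at most finitely many singular points. Assume that
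$$n\geq 2\Var(f)+2\aut(f)+2.$$
Then we have the following.
\begin{enumerate}
\item $f$ has a section.
\item $f_*\omega_{X/\PP^n}^{\otimes m}$ splits for all $m\gg 0$.
\item Suppose $f$ is nontrivial. Then there are positive integers $w_1,\dots,w_e$ such that a dense open subset $X^\circ\subset X$ is isomorphic, over $\PP^n$, to a complete intersection
$$F_1(t,z)=\cdots=F_{e-d}(t,z)=0$$
in the total space of $\bigoplus_{i=1}^e\cO_{\PP^n}(w_i)$. Here the $F_j\in\bC[t_0,\dots,t_n,z_1,\dots,z_e]$ are homogeneous for $\deg t_i=1$ and $\deg z_i=w_i$. Moreover, every smooth fiber is birational to a quasi-smooth complete intersection in $\PP(1,w_1,\dots,w_e)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem: isolated}
The bound involves neither the degree of the discriminant of $f$ nor the Chern classes of the bundles in (2). The hypothesis on singularities cannot be removed from (1). Removing it from (2) would prove that all rank two bundles on $\PP^n$ split for large $n$, which we do not achieve. For both points, see Example~\ref{ex: nonreduced}.
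\end{remark}

When the fibers are curves, the genus alone controls the bound. A numerical semigroup $S$ is called a \emph{complete intersection} if the ring $\bC[S]$ is one. The \emph{Weierstrass semigroup} of a point $p$ on a smooth projective curve $C$ consists of the pole orders at $p$ of the nonzero regular functions on $C\setminus\{p\}$.

\begin{theorem}\label{thm: curves}
Let $g\geq 2$.
\begin{enumerate}
\item Suppose $n\geq 14g-12$. Let $f:X\to\PP^n$ be a fibration in reduced curves of arithmetic genus $g$ such that $K_X$ is $f$-ample. Then the three conclusions of Theorem~\ref{thm: main} hold. If $f$ is nontrivial, every smooth fiber is isomorphic to a quasi-smooth weighted complete intersection.
\item Suppose $n\geq 6g$. Then the same holds for every fibration over $\PP^n$ in integral curves of arithmetic genus $g$.
\item Suppose $n\geq 6g$. A smooth projective curve of genus $g$ is a fiber of a nontrivial fibration over $\PP^n$ with integral fibers if and only if it has a point whose Weierstrass semigroup is a complete intersection.
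\end{enumerate}
\end{theorem}

\begin{remark}\label{rem: linear}
We do not claim that the constants are optimal, but the order of growth is. By Example~\ref{ex: no section}, (1) fails for $n=2g+2$ and (2) fails for $n=g$.

A complete intersection semigroup is symmetric \cite{Kun70}, so a point $p\in C$ as in (3) satisfies $K_C\sim(2g-2)p$. In particular, a general curve of genus $g\geq 3$ does not occur in (3).
\end{remark}

The article is arranged as follows. Section~\ref{sect: prelim} contains a splitting criterion and two lemmas used along with it. In Section~\ref{sect: isolated}, we extend a flat family over $\PP^n$ across the vertex of the cone $\bA^{n+1}$, and show that the new fiber is isomorphic to one of the old ones. Theorem~\ref{thm: main} is then read off from the $\Gm$-action on the extended family. Section~\ref{sect: curves} contains the proof of Theorem~\ref{thm: curves} and the examples.

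\section{Preliminary results}\label{sect: prelim}

Our general references are \cite{Ful}, \cite{HL}, \cite{Laz} and \cite{OSS}. We write $h$ for the hyperplane class, and $\PP(E)=\Proj\Sym E$. Varieties are integral.

\subsection{Subvarieties of small codimension}

\begin{definition}
A closed subvariety $Z\subset\PP^n$ of dimension $k$ is called \emph{large} if $2k\geq n+2$. The \emph{degree} of a line bundle $L$ on $Z$ is the rational number
$$\deg L:=(c_1(L)\cdot h^{k-1})/(h^k),$$
where the intersection numbers are computed on $Z$.
\end{definition}

No condition is imposed on the singularities of $Z$.

\begin{theorem}[{\cite{FH79}, \cite[Theorem~3.4.1]{Laz}}]\label{thm: FH}
Let $Z'$ be a projective variety with $2\dim Z'>n$. Then every unramified morphism $Z'\to\PP^n$ is a closed embedding.
\end{theorem}

Applying this to an irreducible component, we see that every finite \'etale cover of a large subvariety has a section.

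The next lemma is a numerical form of Barth's theorem. The use of the diagonal in its proof is the familiar device of \cite{FH79} and \cite[Chapter~3]{Laz}.

\begin{lemma}\label{lem: numerical Barth}
Let $Z\subset\PP^n$ be large of dimension $k$, and let $L$ be a line bundle on $Z$. Then
$$(c_1(L)^2\cdot h^{k-2})=(\deg L)^2\,(h^k).$$
\end{lemma}

\begin{proof}
Put $\alpha=c_1(L)$. Let $\alpha_i$ and $h_i$ be the pullbacks of $\alpha$ and $h$ by the $i$-th projection of $Z\times Z$. The diagonal of $\PP^n\times\PP^n$ is the zero scheme of a section of $\cO(1)\boxtimes T_{\PP^n}(-1)$, and the top Chern class of this bundle is $\sum_{i=0}^n h_1^ih_2^{n-i}$. By \cite[Proposition~14.1]{Ful}, the cap product of this class with $[Z\times Z]$ is represented by a cycle on the diagonal of $Z\times Z$. The two pullbacks of $L$ agree there. Hence
$$\alpha_1h_1^{2k-n-2}\,(\alpha_1-\alpha_2)\sum_{i=0}^n h_1^ih_2^{n-i}\cap[Z\times Z]=0.$$
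Only $i=n-k$ contributes to the term with $\alpha_1^2$, and only $i=n-k+1$ contributes to the term with $\alpha_1\alpha_2$. We obtain $(\alpha^2h^{k-2})(h^k)=(\alpha h^{k-1})^2$.
\end{proof}

\subsection{Vector bundles on projective spaces}

For a coherent sheaf $G$ on $\PP^n$ with $n\geq 2$, define the number $s(G)$ by $2\ch_2(G)=s(G)h^2$. It is additive in exact sequences. We shall use the following known results.

\begin{theorem}\label{thm: facts}
Let $n\geq 2$.
\begin{enumerate}
\item \textup{(Bogomolov; \cite[Theorem~7.3.1]{HL}.)} A slope-semistable torsion-free sheaf $G$ on $\PP^n$ of rank $\rho$ and slope $\mu$ satisfies $s(G)\leq\rho\mu^2$.
\item \textup{(\cite[Theorem~IV.4.1]{Nak04}; cf.~\cite{Sim92}.)} If, in addition, $G$ is reflexive and $s(G)=\rho\mu^2$, then $G$ is locally free and its twist by the $\mathbb{Q}$-divisor $-\mu h$ is nef.
\item \textup{(\cite[Chapter~I, Theorem~3.2.1]{OSS}.)} A vector bundle on $\PP^n$ which is trivial on every line is trivial.
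\item \textup{(Horrocks; \cite[Chapter~I, Theorem~2.3.2]{OSS}.)} A vector bundle on $\PP^n$ splits if its restriction to some plane splits.
\end{enumerate}
\end{theorem}

In the situation of (2), $\mu$ is an integer and $G$ restricts to $\cO(\mu)^{\oplus\rho}$ on every line. So $G\cong\cO(\mu)^{\oplus\rho}$ by (3).

\begin{definition}
A vector bundle on a large subvariety is \emph{triangular} if it has a filtration by subbundles whose successive quotients are line bundles. The degrees of these quotients, counted with multiplicity, are the \emph{weights} of the filtration.
\end{definition}

\begin{proposition}\label{prop: splitting}
Let $E$ be a vector bundle of rank $r$ on $\PP^n$, and let $Z\subset\PP^n$ be large. Suppose $E|_Z$ is triangular, with a filtration of weights $a_1\geq\dots\geq a_r$. Then the $a_i$ are integers and $E\cong\bigoplus_i\cO(a_i)$.
\end{proposition}

\begin{proof}
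Restricting the Chern character to $Z$ and using Lemma~\ref{lem: numerical Barth}, we get
\begin{equation}\label{eq: chern}
c_1(E)=\Big(\sum_i a_i\Big)h,\qquad s(E)=\sum_i a_i^2.
\end{equation}
Let $0=E_0\subset E_1\subset\dots\subset E_l=E$ be the Harder--Narasimhan filtration on $\PP^n$. Let $\rho_j$ and $\mu_j$ be the rank and the slope of $G_j:=E_j/E_{j-1}$. List the $\mu_j$, each repeated $\rho_j$ times, as $b_1\geq\dots\geq b_r$. Set $D_i=\sum_{\nu\leq i}(a_\nu-b_\nu)$, so that $D_r=0$.

We first show that $D_i\geq 0$ whenever $i=\rank E_j$ for some $j$. The determinant of $E_j$ gives a nonzero section of
$$V:=\textstyle\bigwedge^iE\otimes\cO(-b_1-\dots-b_i).$$
For general $\gamma\in\PGL_{n+1}$, this section does not vanish identically on $\gamma Z$. Thus $H^0(Z,(\gamma^*V)|_Z)\neq 0$. By upper semicontinuity in $\gamma$, we have $H^0(Z,V|_Z)\neq 0$. Now $V|_Z$ is filtered by line bundles of degree at most $D_i$. One of them has a nonzero section, and hence $D_i\geq 0$.

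If $i<r$ is not the rank of any $E_j$, then $b_i=b_{i+1}$. So summation by parts gives
\begin{equation}\label{eq: convex}
\sum_i a_i^2-\sum_i b_i^2=\sum_i(a_i-b_i)^2+2\sum_{i<r}(b_i-b_{i+1})D_i\geq\sum_i(a_i-b_i)^2.
\end{equation}
On the other hand, $s(G_j^{\vee\vee})-s(G_j)$ is twice the degree of the codimension two cycle of $G_j^{\vee\vee}/G_j$. By \eqref{eq: chern} and Theorem~\ref{thm: facts}(1),
\begin{equation}\label{eq: Bogomolov}
\sum_i a_i^2=\sum_j s(G_j)\leq\sum_j s(G_j^{\vee\vee})\leq\sum_j\rho_j\mu_j^2=\sum_i b_i^2.
\end{equation}
Comparing \eqref{eq: convex} with \eqref{eq: Bogomolov}, we find that $a_i=b_i$ for all $i$, and that \eqref{eq: Bogomolov} is an equality term by term. Therefore $G_j^{\vee\vee}\cong\cO(\mu_j)^{\oplus\rho_j}$, and $G_j=G_j^{\vee\vee}$ outside a subset of codimension at least three.

A general plane $\Pi$ avoids these subsets. So $E|_\Pi$ is a successive extension of the line bundles $\cO_\Pi(a_i)$. All such extensions split on $\PP^2$, and Theorem~\ref{thm: facts}(4) completes the proof.
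\end{proof}

A homomorphism $u:A\to B$ between split bundles on $\PP^n$ is given by a matrix of homogeneous polynomials. We denote by $u(0)$ its value at the origin of $\bA^{n+1}$.

\begin{lemma}\label{lem: rank at vertex}
Let $u:A\to B$ be a homomorphism of split bundles on $\PP^n$, and let $Z$ be large. Suppose $u|_Z$ has constant rank $\rho$, and its kernel $K$, image $M$ and cokernel $N$ are triangular. Then $\rank u(0)=\rho$.
\end{lemma}

\begin{proof}
Fix filtrations of $K$, $M$ and $N$ with line bundle quotients. By Proposition~\ref{prop: splitting}, the weights of $K$ and $M$ together are the degrees of the summands of $A$. Likewise, the weights of $M$ and $N$ together are the degrees of the summands of $B$.

We pull everything back to the normalization $C$ of a general linear curve section of $Z$, and divide all degrees on $C$ by the degree of $Z$. This leaves the weights unchanged. For a vector bundle $V$ on $C$ and $x\in\mathbb{R}$, put $\delta_x(V)=\deg V-x\rank V$. If $V$ is filtered by line bundles of degrees $w_i$, then induction on the rank shows that
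\begin{equation}\label{eq: subsheaf}
\delta_x(V')\leq\sum_i\max\{w_i-x,0\}\quad\text{for every subsheaf }V'\subset V.
\end{equation}

For $x\notin\mathbb{Z}$, let $A_x\subset A$ and $B_x\subset B$ be the sums of the summands of degree greater than $x$. Let $m(x)$ be the number of weights of $M$ greater than $x$. The inequality \eqref{eq: subsheaf} is an equality for $A_x\subset A$, and
$$\delta_x(A_x)=\delta_x(K\cap A_x)+\delta_x(u(A_x)).$$
Hence \eqref{eq: subsheaf} is an equality for $u(A_x)\subset M$ as well. The subsheaf $u(A_x)$ does not change as $x$ moves between two consecutive integers. Comparing the coefficients of $x$, we get $\rank u(A_x)=m(x)$.

The same argument for $B_x$ and the sequence $0\to M\to B\to N\to 0$ gives $\rank(M\cap B_x)=m(x)$. Since $u(A_x)\subset M\cap B_x$, these two sheaves coincide at the generic point of $C$.

The matrix $u(0)$ is the direct sum, over $j\in\mathbb{Z}$, of the constant maps
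$$A_{j-1/2}/A_{j+1/2}\longrightarrow B_{j-1/2}/B_{j+1/2}$$
induced by $u$. By the above, the $j$-th map has rank $m(j-\frac12)-m(j+\frac12)$. These numbers add up to $\rank M=\rho$.
\end{proof}

\subsection{Automorphisms of singular fibers}

\begin{lemma}\label{lem: solvable}
Let $F$ be a reduced connected projective Gorenstein scheme of positive dimension. Suppose $\omega_F$ is ample and the singular locus of $F$ is finite. Then:
\begin{enumerate}
\item The identity component $\Aut^0(F)$ is solvable.
\item If $F$ is a curve of arithmetic genus $g$ with $\nu$ irreducible components, then $\dim\Aut(F)\leq 2\nu\leq 4g-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $F$ by $\omega_F^{\otimes m}$, for $m\gg0$, in the space of lines of $H^0(F,\omega_F^{\otimes m})^\vee$. The group $\Aut(F)$ acts linearly, and $\cO_F(-1)\cong\omega_F^{\otimes -m}$ equivariantly. Suppose $\Aut^0(F)$ is not solvable. Then $\SL_2$ acts on $F$, and it acts nontrivially on some irreducible component $F_1$.

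The linear span $V$ of the cone over $F_1$ is an $\SL_2$-module with nontrivial action. So its lowest weight $w$ for the diagonal torus $\Gm$ is negative. Choose $x\in F_1$ with nonzero component of weight $w$, and let $x_0=\lim_{\lambda\to0}\lambda\cdot x$. The torus acts on the fiber of $\cO_F(-1)$ at $x_0$ with weight $w$.

As $\SL_2$ has no nontrivial character, it does not fix $x_0$. Being connected, it fixes each of the finitely many singular points. Thus $F$ is smooth at $x_0$. The weights on $T_{x_0}F=T_{x_0}F_1$ have the form $w'-w\geq 0$, where $w'$ is a weight of $V$. So the weight on the fiber of $\omega_F^{\otimes -m}$ at $x_0$ is nonnegative, which contradicts $w<0$.

(2) The degree of $\omega_F$ is $2g-2$, and it is positive on every component. Hence $\nu\leq 2g-2$. If $F$ is smooth, then $\Aut(F)$ is finite. Otherwise, each component of the normalization contains a point above the singular locus. The group $\Aut^0(F)$ acts faithfully on the normalization, preserves its components and fixes these points. Since the automorphism group of a pointed smooth projective curve has dimension at most two, (2) follows.
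\end{proof}

\section{Fibrations with isolated singularities}\label{sect: isolated}

We begin with an arbitrary flat family. Let $E$ be a vector bundle of rank $r$ on $\PP^n$, and let $X\subset\PP(E)$ be a closed subscheme which is flat over $\PP^n$. Let $H$ be the Hilbert scheme of subschemes of $\PP^{r-1}$ having the Hilbert polynomial of the fibers. On the frame bundle $P\to\PP^n$ of $E$, the family defines a $\GL_r$-equivariant morphism $\psi:P\to H$. Choose an orbit $O\subset\psi(P)$ of minimal dimension, and set
$$c:=\dim\overline{\psi(P)}-\dim O.$$

When $E=\bigoplus_{i=1}^r\cO(a_i)$, we always take $a_1\geq\dots\geq a_r$, and we denote by $y_1,\dots,y_r$ the corresponding coordinates on the fibers. Then $\PP(E)$ is the quotient of $(\bA^{n+1}\setminus\{0\})\times\PP^{r-1}$ by the $\Gm$-action
\begin{equation}\label{eq: action}
\lambda\cdot(t,[y_1:\dots:y_r])=(\lambda t,[\lambda^{-a_1}y_1:\dots:\lambda^{-a_r}y_r]).
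\end{equation}

\begin{theorem}\label{thm: cone}
In the above setting, suppose $n\geq 2c+2$, and the stabilizer $\Gamma\subset\GL_r$ of a point $o\in O$ has solvable identity component. Then:
\begin{enumerate}
\item $E$ splits.
\item The pullback of $X$ to $\bA^{n+1}\setminus\{0\}$ extends to a closed subscheme $\cX\subset\bA^{n+1}\times\PP^{r-1}$ which is flat over $\bA^{n+1}$ and stable under \eqref{eq: action}.
\item The fiber $\cX_0$ over the origin belongs to $O$. In particular, it is projectively equivalent to a fiber of $X\to\PP^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reduce the structure group along the most degenerate fibers.

\begin{claim}\label{claim: reduction}
There is a large subvariety $Z\subset\PP^n$ such that $P|_Z$ contains a principal $\Gamma^0$-subbundle on which $\psi$ is constant with value $o$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: reduction}]
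The orbits in $\overline O\setminus O$ have smaller dimension than $O$, so they do not meet $\psi(P)$. Hence $\psi^{-1}(O)$ is closed and $\GL_r$-stable. It is therefore the preimage of a closed subset $Z_1\subset\PP^n$.

Since $P$ is irreducible of dimension $n+r^2$, the theorem on fiber dimensions gives
$$\dim\psi^{-1}(o)\geq n+r^2-\dim\overline{\psi(P)}.$$
The fibers of $\psi^{-1}(o)\to Z_1$ have dimension $\dim\Gamma=r^2-\dim O$. So some irreducible component $Z$ of $Z_1$ has dimension at least $n-c$. With its reduced structure, $Z$ is large because $n\geq 2c+2$.

The equivariant morphism $P|_Z\to O\cong\GL_r/\Gamma$ defines a principal $\Gamma$-subbundle $Q\subset P|_Z$, namely its fiber over $o$. The finite \'etale cover $Q/\Gamma^0\to Z$ has a section by Theorem~\ref{thm: FH}. The preimage of this section in $Q$ is the required subbundle.
\end{proof}

By the Lie--Kolchin theorem, the vector bundle on $Z$ associated with any representation of $\Gamma^0$ is triangular.

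Fix $\ell\gg0$. Then every subscheme in $H$ is cut out by its equations of degree $\ell$, and these equations define an equivariant closed embedding of $H$ in a Grassmannian $\Gr$ of subspaces of $\Sym^\ell\bC^r$. The equations of the fibers of $X$ form an exact sequence of vector bundles
\begin{equation}\label{eq: ideal}
0\longrightarrow I\longrightarrow\Sym^\ell E\longrightarrow R\longrightarrow 0
\end{equation}
on $\PP^n$. By Claim~\ref{claim: reduction}, the restrictions of $E$, $I$ and $R$ to $Z$ are associated with representations of $\Gamma^0$. So all three bundles split by Proposition~\ref{prop: splitting}. In particular, (1) holds.

We have $H^1(\PP^n,I(j))=0$ for all $j$, since $n\geq2$. Taking sections of all twists of \eqref{eq: ideal}, we get an exact sequence of free graded $\bC[t_0,\dots,t_n]$-modules. It defines a morphism $\varphi:\bA^{n+1}\to\Gr$. Away from the origin, $\varphi$ classifies the pullback of $X$. By density, $\varphi$ factors through $H$ and is $\Gm$-equivariant. Pulling back the universal family proves (2).

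For (3), let endomorphisms of $E$ act on $\Sym^\ell E$ as derivations. This induces a homomorphism of split bundles
$$u:\mathcal{E}nd(E)\longrightarrow\mathcal{H}om(I,R).$$
The same construction applies to the above free modules. So, for every $t\in\bA^{n+1}$ including $t=0$, the matrix $u(t)$ is the differential at the identity of the orbit map $\GL_r\to\Gr$ of $\varphi(t)$. Its rank is the dimension of the orbit of $\varphi(t)$.

Over $Z$, the map $u$ is associated with a homomorphism of $\Gamma^0$-modules of rank $\dim O$. Thus its kernel, image and cokernel are triangular. By Lemma~\ref{lem: rank at vertex}, the orbit of $\varphi(0)$ has dimension $\dim O$. Moreover $\varphi(0)\in\overline O$, because $\varphi$ maps the punctured cone over $Z$ into $O$. Hence $\varphi(0)\in O$.
\end{proof}

\begin{corollary}\label{cor: section}
In Theorem~\ref{thm: cone}, suppose moreover that the fibers of $X\to\PP^n$ are nonempty, reduced and not contained in a hyperplane. Then $X\to\PP^n$ has a section on which $y_i$ vanishes whenever $a_i>a_r$.
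\end{corollary}

\begin{proof}
By Theorem~\ref{thm: cone}(3), the fiber $\cX_0$ has a point with $y_r\neq0$. Let $p\in\cX_0$ be its limit under \eqref{eq: action} as $\lambda\to\infty$. Then $y_i(p)=0$ whenever $a_i>a_r$.

Let $F(t,y)\in H^0(\PP^n,I(j))$ be a member of a homogeneous basis of the free module associated with $I$. Each monomial $t^\alpha y^\beta$ of $F$ satisfies
$$|\beta|=\ell,\qquad|\alpha|=j+\sum_i a_i\beta_i\geq j+\ell a_r.$$
The basis stays linearly independent at $t=0$, so $F(0,y)\neq0$. Hence $j+\ell a_r\leq0$. If $y^\beta$ does not vanish at $p$, then $|\alpha|=j+\ell a_r$, and so $\alpha=0$. It follows that $F(t,p)=F(0,p)=0$ for all $t$.

Thus $\bA^{n+1}\times\{p\}\subset\cX$. This subvariety is stable under \eqref{eq: action}, and it descends to the required section.
\end{proof}

We can now treat fibrations. The proof of (3) examines the open cell of the $\Gm$-action on $\cX$, in the manner of Bia{\l}ynicki-Birula \cite{BB73}.

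\begin{proof}[Proof of Theorem~\ref{thm: main}]
The fibers are local complete intersections of positive dimension with finite singular locus, so they are reduced. For $m\gg0$, the sheaf $E:=f_*\omega_{X/\PP^n}^{\otimes m}$ is locally free of some rank $r$. We have $X\subset\PP(E)$, and each fiber is embedded by its complete $m$-canonical system.

Two fibers are projectively equivalent exactly when they are isomorphic. The stabilizer of $X_t$ in $\GL_r$ is an extension of $\Aut(X_t)$ by the scalars, so its identity component is solvable by Lemma~\ref{lem: solvable}(1). Smooth fibers have finite automorphism groups. Therefore
$$\dim\overline{\psi(P)}=r^2-1+\Var(f),\qquad\dim O=r^2-1-\aut(f),$$
and $c=\Var(f)+\aut(f)$. Theorem~\ref{thm: cone} and Corollary~\ref{cor: section} now give (1) and (2).

We turn to (3). The scheme $\cX$ is integral, being flat over $\bA^{n+1}$ with integral generic fiber. By Theorem~\ref{thm: cone}(3), $\cX_0$ is a reduced local complete intersection with finite singular locus. Consider the affine open subset
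$$U:=\{y_1\neq0\}=\Spec B\subset\cX.$$
It meets every fiber. The domain $B$ is graded, and it is generated by the $t_i$, of degree $1$, and the $y_i/y_1$, of degree $a_1-a_i\geq0$. Hence $B=\bigoplus_{j\geq0}B_j$. Since $B_0=B/B_+$, we may regard $\Sigma:=\Spec B_0$ as a closed subvariety of $U\cap\cX_0$.

\medskip

\textbf{Case 1}: $\dim\Sigma>0$. We show that $f$ is trivial. Let $\kappa$ be the function field of $\Sigma$, and put $B'=\kappa\otimes_{B_0}B$. This is a positively graded $\kappa$-algebra. Its localization at $B'_+$ is the local ring of $\cX$ at the generic point of $\Sigma$.

At this point $\cX_0$ is regular, and $t_0,\dots,t_n$ is a regular sequence. So the local ring is regular, and the $t_i$ are linearly independent in $B'_+/(B'_+)^2$. Complete them to a basis by homogeneous elements $z_1,\dots,z_q$. These $n+1+q$ elements generate $B'$, and their number is $\dim B'$. Thus
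$$B'=\kappa[t_0,\dots,t_n,z_1,\dots,z_q]$$
is a polynomial ring. Passing to rational functions of degree zero, we see that $X$ is birational over $\PP^n$ to $\PP^n\times\Sigma\times\bA^q$.

A general fiber $F$ is of general type. Hence $q=0$, and $X$ is birational over $\PP^n$ to $\PP^n\times F$. Both varieties are smooth and projective with relatively ample canonical divisor, so each is the $\Proj$ of their common relative canonical algebra. Therefore $X\cong\PP^n\times F$ over $\PP^n$.

\medskip

\textbf{Case 2}: $\dim\Sigma=0$, that is, $B_0=\bC$. Choose homogeneous elements $z_1,\dots,z_e$, of positive degrees $w_1,\dots,w_e$, which generate $B$ over $\bC[t]$. The ring $B$ is flat over $\bC[t]$, and its fibers are local complete intersections of dimension $d$. So the kernel of $\bC[t,z]\to B$ is generated by $e-d$ elements locally at the origin. By the graded Nakayama lemma, it is generated by $e-d$ homogeneous polynomials $F_1,\dots,F_{e-d}$. The quotient of $U\setminus\cX_0$ by $\Gm$ is the open subset
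$$X^\circ:=\{y_1\neq0\}\subset X,$$
which is therefore of the stated form.

Let $\tau\in\bA^{n+1}\setminus\{0\}$ represent a point over which the fiber $F$ is smooth, and put
\begin{equation}\label{eq: Rees}
B_\tau:=\bC[z_0,z_1,\dots,z_e]\big/\big(F_j(z_0\tau,z)\mid 1\leq j\leq e-d\big),\qquad\deg z_0=1.
\end{equation}
This is the base change of $B$ to the line through $\tau$, so it is flat over $\bC[z_0]$. The open subset $\{z_0\neq0\}$ of $\Spec B_\tau$ is $\Gm\times(F\cap X^\circ)$. In particular, $B_\tau$ is a domain.

The Cartier divisor $\{z_0=0\}$ is $U\cap\cX_0$. Its singular locus is finite and $\Gm$-stable, hence contained in the origin. So $\Spec B_\tau$ is smooth outside the origin. Thus $\Proj B_\tau\subset\PP(1,w_1,\dots,w_e)$ is a quasi-smooth complete intersection, and it contains $F\cap X^\circ$ as a dense open subset. This proves (3).
\end{proof}

\section{Fibrations in curves}\label{sect: curves}

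We first construct the fibrations needed for Theorem~\ref{thm: curves}(3). They are pullbacks of Pinkham's deformations of negative weight of monomial curves \cite{Pin74}.

\begin{lemma}\label{lem: construction}
Let $C$ be a smooth projective curve of genus $g\geq2$. Suppose the Weierstrass semigroup $S$ of a point $p\in C$ is a complete intersection. Then, for every $n\geq1$, the curve $C$ is a fiber of a nontrivial fibration over $\PP^n$ with integral fibers.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_e$ be the minimal generators of $S$, so that $e\geq2$. Write
$$\bC[S]=\bC[z_1,\dots,z_e]/(G_1,\dots,G_{e-1}),$$
where $G_j$ is weighted homogeneous of degree $d_j$. The ring of regular functions on $C\setminus\{p\}$, filtered by pole order, has associated graded ring $\bC[S]$. Hence it is defined by equations
$$G_j+\sum_{w\cdot\beta<d_j}c_{j\beta}z^\beta=0\qquad(1\leq j\leq e-1),$$
and $C$ is the $\Proj$ of the ring defined by their homogenizations.

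Fix $\tau\in\bA^{n+1}\setminus\{0\}$. Choose forms $u_{j\beta}(t)$ of degree $d_j-w\cdot\beta$ which are general subject to $u_{j\beta}(\tau)=c_{j\beta}$, and put
$$F_j=G_j+\sum_{w\cdot\beta<d_j}u_{j\beta}(t)\,z_0^{\,d_j-w\cdot\beta}z^\beta.$$
Let $X$ be the quotient of the common zero scheme of the $F_j$ in $(\bA^{n+1}\setminus\{0\})\times(\bA^{e+1}\setminus\{0\})$ by the action
$$(\lambda,\mu)\cdot(t,z_0,z_1,\dots,z_e)=(\lambda t,\lambda^{-1}\mu z_0,\mu^{w_1}z_1,\dots,\mu^{w_e}z_e).$$
Then $X$ is projective over $\PP^n$. For each fixed $t$, the sequence $F_1,\dots,F_{e-1},z_0$ is regular, and the quotient by it is the domain $\bC[S]$. So $X\to\PP^n$ is flat, its fibers are integral curves, and the fiber over $[\tau]$ is $C$.

We check that $X$ is smooth. It is smooth along $C$ by flatness. It is smooth along $\{z_0=0\}$, because $\Spec\bC[S]$ is smooth outside the origin and the action is free there. At the remaining points we have $z_0\neq0$ and $t\notin\bC\tau$, so the values $u_{j0}(t)$ can be varied freely and independently. Thus Bertini's theorem gives smoothness at these points.

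Finally, set $z_0=1$ and consider the locus in $\bA^{n+1}\times\bA^e$ where all the $F_j$ vanish and $(\partial F_j/\partial z_i)_{1\leq i\leq e}$ has rank at most $e-2$. It contains the origin. It has codimension at most $(e-1)+2$, hence dimension at least $n\geq1$. The origin is its only point with $t=0$. So some fiber of $X\to\PP^n$ is singular, and the fibration is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: curves}]
A reduced curve has finite singular locus, and $\Var(f)\leq3g-3$. In (1), Lemma~\ref{lem: solvable}(2) gives $\aut(f)\leq4g-4$. Hence
$$2\Var(f)+2\aut(f)+2\leq14g-12.$$
In (2), $K_X$ is automatically $f$-ample and $\aut(f)\leq2$, so the left-hand side is at most $6g$. In both cases Theorem~\ref{thm: main} applies. A quasi-smooth curve is normal, hence smooth, so the birational map in Theorem~\ref{thm: main}(3) is an isomorphism. This proves (1) and (2).

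One direction of (3) is Lemma~\ref{lem: construction}. For the other, let $C$ be a smooth fiber of a nontrivial fibration with integral fibers. We keep the notation of the proof of Theorem~\ref{thm: main}. We are in Case~2, and $C\cong\Proj B_\tau$ with $B_\tau$ as in \eqref{eq: Rees}.

By Theorem~\ref{thm: cone}(3), $\cX_0$ is integral. So $\overline B:=B_\tau/(z_0)$ is a positively graded domain of dimension one. It is thus the semigroup ring of its set of degrees $S'$, and
$$C\setminus X^\circ=\Proj\overline B$$
consists of a single point $p$.

The ring of regular functions on $C\setminus\{p\}$ is $B_\tau/(z_0-1)$. Since $z_0$ is not a zero divisor, the filtration of this ring by degree has associated graded ring $\overline B$. As $\overline B$ is a domain, the negative of the degree extends to a discrete valuation of $\bC(C)$. This valuation is negative on nonconstant regular functions on $C\setminus\{p\}$, so its center is $p$. Therefore the degree is a constant multiple of the pole order at $p$, and the Weierstrass semigroup $S$ of $p$ is isomorphic to $S'$. Finally, $\bC[S]\cong\overline B$ is the complete intersection defined by the $F_j(0,z)$.
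\end{proof}

We close with the examples announced in Remarks~\ref{rem: isolated} and~\ref{rem: linear}.

\begin{example}\label{ex: no section}
Let $n\geq2$ and $g\geq2$. Let $b(t,x)$ be a general form of bidegree $(2,2g+2)$ on $\PP^n\times\PP^1$, and let $X$ be the double cover $y^2=b(t,x)$. Then $f:X\to\PP^n$ is a fibration in curves of genus $g$, and $K_X$ is $f$-ample.

This fibration has no section. Indeed, a section would induce a morphism $\PP^n\to\PP^1$, which is constant with some value $x_0$. Then $b(t,x_0)=l(t)^2$ for a linear form $l$. The branch divisor would be singular at the points $(t,x_0)$ with
$$l(t)=\frac{\partial b}{\partial x}(t,x_0)=0.$$
Such points exist because $n\geq2$, whereas the branch divisor is smooth.

If $n\leq2g+2$, the $2g+3$ coefficients of $b(t,\cdot)$ have no common zero on $\PP^n$, so all fibers are reduced. The squares have codimension $g+1$ among binary forms of degree $2g+2$. Hence, if $n\leq g$, no $b(t,\cdot)$ is a square, and all fibers are integral. So the bounds in Theorem~\ref{thm: curves}(1) and (2) cannot be lowered below $2g+3$ and $g+1$, respectively.
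\end{example}

\begin{example}\label{ex: nonreduced}
For $n>2g+2$, some fibers in Example~\ref{ex: no section} are nonreduced. The numbers $\Var(f)$ and $\aut(f)$ remain bounded in terms of $g$, yet there is no section for any $n$. So Theorem~\ref{thm: main}(1) requires the singularities to be isolated.

More generally, let $V$ be any rank two bundle on $\PP^n$ with $n\geq3$, and let $\pi:\PP(V)\to\PP^n$ be the projection. Choose $j$ such that $M:=\cO_{\PP(V)}(g+1)\otimes\pi^*\cO(j)$ is very ample. Let $X\to\PP(V)$ be the double cover branched along a general member of $|M^{\otimes2}|$. Then $f:X\to\PP^n$ is a fibration whose fibers are of the same kind as before.

For $m\geq1$, a twist of $\Sym^{m(g-1)}V$ is a direct summand of $f_*\omega_{X/\PP^n}^{\otimes m}$. If the latter bundle splits, so does $\Sym^{m(g-1)}V$, by the Krull--Schmidt theorem. Then $V$ has the same splitting type on every line, and hence it splits by \cite[Chapter~I, Theorem~3.2.3]{OSS}. Thus Theorem~\ref{thm: main}(2) for nonreduced curves of genus two would already imply that all rank two bundles on $\PP^n$ split for large $n$.
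\end{example}

\end{document}
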